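\documentclass[12pt, a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\DeclareMathOperator{\hl}{hl}
\DeclareMathOperator{\hw}{hw}
\DeclareMathOperator{\hr}{hr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\im}{Im}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{\large\bf A short proof of the Brauer-Thrall type theorems\\ for derived module categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang and Han proved two Brauer-Thrall type theorems for finite-dimensional algebras over an algebraically closed field: derived boundedness is equivalent to derived finiteness, and the algebras that fail to be derived discrete are precisely the strongly derived unbounded ones. We give a short proof of both. It follows Smal\o's induction for modules and rests on the Harada-Sai lemma and Serre duality for perfect complexes. It uses no covering theory, no classification of algebras and neither of the classical Brauer-Thrall theorems, and it is valid over every field. The description of the derived finite algebras by Dynkin type is recovered with the same tools.
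\end{abstract}

\section{\large Introduction}

In what follows $k$ is an arbitrary field and $A$ is a finite-dimensional $k$-algebra. Modules are finite-dimensional right modules, $D^b(A)$ is their bounded derived category, and objects are always counted up to isomorphism. The two Brauer-Thrall conjectures predict that a representation-infinite algebra has indecomposable modules of arbitrarily large dimension and, if $k$ is infinite, that there are infinitely many dimensions in each of which it has infinitely many. The first was proved by Roiter \cite{Ro68}. For the second, over algebraically closed fields, see Bautista \cite{Bau85}. One part of the second conjecture is much easier than the rest:

\medskip

{\bf Smal\o's inductive step} \cite{Sm80}{\bf .} {\it If there are infinitely many indecomposable modules of some length, then the same is true for arbitrarily large lengths.}

\medskip

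\noindent The hard part is therefore to find a first infinite family.

For derived categories, Vossieck \cite{Vo01} introduced the derived discrete algebras. Zhang and Han \cite{ZH16} then measured complexes by their cohomological range, and defined derived bounded and strongly derived unbounded algebras (see Definition~\ref{def-types}). For algebraically closed $k$ they established the following two results, which we prove here for all $k$.

\medskip

{\bf Theorem I.} {\it An algebra is derived bounded if and only if it is derived finite.}

\medskip

{\bf Theorem II.} {\it An algebra is strongly derived unbounded if and only if it is not derived discrete.}

\medskip

In \cite{ZH16}, Theorem I is deduced from the Happel-Zacharia theorem on strong global dimension \cite{HZ08} and Happel's classification of hereditary categories with a tilting object \cite{Hap01}. The proof of Theorem II there uses the second Brauer-Thrall theorem for modules, the theory of multiplicative bases \cite{BGRS85}, coverings and cleaving functors, arguments from \cite{Vo01}, and the classification of complexes over gentle algebras \cite{BM03}. Zhang extended Theorem I to artin algebras \cite{Zh16b}, and obtained a version of Theorem II for complexes of fixed width by the methods of \cite{ZH16}, see \cite{Zh16a}. Li and Zhang \cite{LZ20} deduced Theorem II for fields having an algebraically closed finite separable extension, and asked whether it holds over all infinite fields. We know of no earlier proof of Theorem II that avoids this structure theory.

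Our starting point is that Theorem II does not ask for a first infinite family: an algebra that is not derived discrete has one by definition. Only the inductive step is needed, and we carry it out among the complexes of projective modules concentrated in degrees $0,\dots,m$. Theorem I follows at once, because a derived bounded algebra cannot be strongly derived unbounded, and bounded together with discrete means finite.

The ingredients are not new. The plan of the key Proposition~\ref{prop-step} is Smal\o's, and it refines the proof of the first Brauer-Thrall conjecture by Auslander and Yamagata (see \cite[VI.1]{ARS95}). Krebs \cite{Kr13} extended Smal\o's step to functorially finite resolving subcategories of module categories, and Proposition~\ref{prop-step} is close to a special case of his result. Almost split sequences for complexes of fixed size were studied by Bautista, Souto Salorio and Zuazua \cite{BSZ05}. Auslander-Reiten theory has been applied to derived analogues of the \emph{first} conjecture by Scherotzke \cite{Sch09} and by Mochizuki and Plogmann \cite{MP25}. What we add is the reduction of both theorems to the inductive step, together with a direct proof of that step for complexes. No result of the papers \cite{Sm80,Kr13,BSZ05,Sch09,MP25,ZH16} is assumed.

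Section 2 contains the whole proof of Theorem II. In Section 3 we deduce Theorem I. The full statement \cite[Theorem 1]{ZH16} also identifies the derived finite algebras with the piecewise hereditary algebras of Dynkin type, so we include a direct proof of this as well. It is not needed for Theorems I and II.

\section{\large The second Brauer-Thrall type theorem}

\subsection{\normalsize Numerical invariants and minimal complexes}

The category $D^b(A)$ is Hom-finite and Krull-Schmidt. The {\it cohomology dimension vector} of an object $X$ is $(\dim H^i(X))_{i\in\mathbb{Z}}$. For $X\neq0$, let $\hl(X)$ be the largest entry of this vector, and let $\hw(X)$ be the number of integers in the smallest interval containing its support. The {\it cohomological range} of $X$ is $\hr(X):=\hl(X)\cdot\hw(X)$. We also put
$$h(X):=\sum_{i\in\mathbb{Z}}\dim H^i(X),\qquad\mbox{so that}\quad h(X)\le\hr(X).$$

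\begin{definition}[\cite{Vo01,BM03,ZH16}]\label{def-types}
The algebra $A$ is

(1) {\it derived finite} if $D^b(A)$ has finitely many indecomposables up to shift;

(2) {\it derived bounded} if $\hr$ is bounded on the indecomposables of $D^b(A)$;

(3) {\it derived discrete} if each cohomology dimension vector belongs to only finitely many indecomposables of $D^b(A)$;

(4) {\it strongly derived unbounded} if, for infinitely many $r$, there are infinitely many indecomposables of cohomological range $r$ up to shift.
\end{definition}

\begin{remark}\label{rem-discrete}
A derived discrete algebra has, for each $r$, only finitely many indecomposables with $\hr\le r$ up to shift. Indeed, after a shift their cohomology dimension vectors are supported in $[1,r]$ and have entries at most $r$.
\end{remark}

A right bounded complex $P$ of projective modules is {\it minimal} if $\im d^{i-1}\subseteq\rad P^i$ for all $i$. We use the following standard facts. Each $X\in D^b(A)$ is isomorphic to a minimal complex $P$, which is unique up to isomorphism of complexes. The highest nonzero term of $P$ lies in the same degree as its highest nonzero cohomology. Morphisms out of $P$ in $D^b(A)$ are homotopy classes of chain maps. If $P$ is bounded, then $X$ is called {\it perfect}, and we define its {\it size} by
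$$|X|:=\sum_{i\in\mathbb{Z}}\dim P^i.$$
Size is additive on direct sums, and $h(X)\le|X|$.

Fix $m\ge0$. Let $\K=\K_m(A)$ be the full subcategory of $D^b(A)$ of objects whose minimal complexes are concentrated in degrees $0,\dots,m$. It is closed under finite direct sums and direct summands. Put
$$a:=\dim A,\qquad b:=(m+1)(a+a^2+\cdots+a^{m+1}),\qquad c:=(a+1)b.$$
We write $t_{\le i}$, $t_{\ge i}$ for the good truncations and $\sigma_{\ge i}$ for the brutal truncation. The estimate in the next lemma is that of \cite[Lemma 1.4]{Zh16a}, where it is attributed to Bautista.

\begin{lemma}\label{lem-approx}
For every $X\in D^b(A)$ there is a morphism $\widetilde X\to X$ with $\widetilde X\in\K$ and $|\widetilde X|\le b\,h(X)$, such that:

{\rm (1)} every morphism from an object of $\K$ to $X$ factors through it;

{\rm (2)} if the cohomology of $X$ lies in degrees $1,\dots,m$, then $t_{\ge1}\widetilde X\cong X$;

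{\rm (3)} if $X\in\K$, then $\widetilde X\cong X$, and hence $h(X)\le|X|\le b\,h(X)$.
\end{lemma}

\begin{proof}
Let $P$ be the minimal complex of $t_{\le m}X$. Take $\widetilde X:=\sigma_{\ge0}P$, with the morphism $\sigma_{\ge0}P\hookrightarrow P\cong t_{\le m}X\to X$. By minimality,
$$\dim P^i\le a\dim(P^i/\rad P^i)\le a\dim(P^i/\im d^{i-1})\le a\,\bigl(h(X)+\dim P^{i+1}\bigr).$$
Since $P^{m+1}=0$, descending induction on $i$ gives $|\widetilde X|\le b\,h(X)$.

Let $Y\in\K$ be a minimal complex. It has no cohomology above degree $m$, so a morphism $Y\to X$ factors through $t_{\le m}X\cong P$. A chain map $Y\to P$ has its image in $\sigma_{\ge0}P$. This proves (1). Part (2) holds because $\sigma_{\ge0}P\hookrightarrow P$ is bijective on $H^i$ for $i\ge1$, and (3) is clear.
\end{proof}

The Harada-Sai lemma \cite{HS70}, \cite[VI.1.3]{ARS95} states that a composite of $2^n-1$ non-isomorphisms between indecomposable modules of length at most $n$ is zero. It applies to complexes as follows.

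\begin{lemma}\label{lem-HS}
In $D^b(A)$, a composite of $2^n$ non-isomorphisms between indecomposable perfect objects of size at most $n$ is zero.
\end{lemma}

\begin{proof}
Represent the objects by minimal complexes and the morphisms by chain maps. These chain maps are not invertible. The complexes are indecomposable as complexes, since a nonzero minimal complex has nonzero cohomology. Finally, the complexes concentrated in a given finite interval of degrees are the modules over a finite-dimensional algebra, and their length is at most their total dimension.
\end{proof}

\subsection{\normalsize Almost split morphisms}

Let $X\in\K$ be indecomposable. A morphism $g:E\to X$ in $\K$ is {\it right almost split in} $\K$ if the morphisms $Y\to X$ in $\K$ that factor through $g$ are exactly those that are not split epimorphisms. {\it Left almost split} morphisms are defined dually.

Write $D:=\Hom_k(-,k)$, and put $\nu X:=P\otimes_ADA$ for a perfect object $X$ with minimal complex $P$. The isomorphism $D\Hom_A(Q,M)\cong\Hom_A(M,Q\otimes_ADA)$ for projective modules $Q$ extends to complexes and gives Serre duality \cite[I.4.6]{Hap88}:
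\begin{equation}\label{eq-serre}
D\Hom(X,Y)\cong\Hom(Y,\nu X),\quad\mbox{naturally in }Y\in D^b(A).
\end{equation}
Here and below, $\Hom$ and $\End$ without subscript are taken in $D^b(A)$. As $P\otimes_ADA$ is a quotient of $P\otimes_kDA$, we have $h(\nu X)\le a|X|$.

\begin{lemma}\label{lem-exist}
Every indecomposable $X\in\K$ has a right almost split morphism $E\to X$ in $\K$ with $|E|\le c|X|$, and a left almost split morphism in $\K$.
\end{lemma}

\begin{proof}
We start from Happel's construction. Choose a nonzero linear form $\varphi$ on the local algebra $\End(X)$ that vanishes on the radical. Let $w:X\to\nu X$ correspond to $\varphi$ under (\ref{eq-serre}), and form a triangle
\begin{equation}\label{eq-AR}
\nu X[-1]\longrightarrow M\stackrel{g}{\longrightarrow}X\stackrel{w}{\longrightarrow}\nu X.
\end{equation}
For $f:Y\to X$, the composite $wf$ corresponds to the form $u\mapsto\varphi(fu)$ on $\Hom(X,Y)$. This form is zero if and only if $f$ is not a split epimorphism. So $f$ factors through $g$ if and only if it is not a split epimorphism. By Lemma~\ref{lem-approx}, the composite $\widetilde M\to M\to X$ is right almost split in $\K$, and
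$$|\widetilde M|\le b\,h(M)\le b\,\bigl(h(X)+h(\nu X)\bigr)\le c|X|.$$
The functor $\Hom_A(-,A)$ on complexes of projectives, followed by the shift $[-m]$, is a duality between $\K_m(A)$ and $\K_m(A^{\rm op})$. Hence left almost split morphisms exist too.
\end{proof}

For each indecomposable $X\in\K$, fix a left almost split morphism $X\to LX$ in $\K$, and a right almost split morphism $RX\to X$ in $\K$ with $|RX|$ as small as possible. Thus $|RX|\le c|X|$. The next lemma is the usual symmetry between the two.

\begin{lemma}\label{lem-sym}
If $Y$ is an indecomposable direct summand of $RX$, then $X$ is a direct summand of $LY$.
\end{lemma}

\begin{proof}
Write $RX\to X$ as $(g_1,g_2):Y\oplus Z\to X$, and $Y\to LY$ as $u$. The morphism $g_1$ is a non-isomorphism between indecomposables, so $g_1=vu$ for some $v:LY\to X$. Suppose that $v$ is not a split epimorphism. Then $v=g_1s_1+g_2s_2$ for some $s_1:LY\to Y$ and $s_2:LY\to Z$, and so
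$$g_1(1-s_1u)=g_2s_2u.$$
As $u$ is not a split monomorphism, $s_1u$ lies in the radical of $\End(Y)$. Hence $g_1$ factors through $g_2$. Then $g_2$ is right almost split in $\K$, contrary to the minimality of $|RX|$.
\end{proof}

\subsection{\normalsize The second Brauer-Thrall type theorem}

We can now carry out the inductive step.

\begin{proposition}\label{prop-step}
Let $n\ge1$. If $\K$ has infinitely many indecomposables of size at most $n$, then it has infinitely many indecomposables $Y$ with $n<|Y|\le cn$.
\end{proposition}

\begin{proof}
Let $\F_0$ consist of the indecomposables $Y\in\K$ with $n<|Y|\le cn$, together with the stalk complexes $Q[-i]$, where $Q$ is an indecomposable projective module and $0\le i\le m$. Suppose that $\F_0$ is finite. Obtain $\F_{j+1}$ from $\F_j$ by adding the indecomposable summands of $LY$ for all $Y\in\F_j$. Every $\F_j$ is then finite. Put $N:=2^n$. By hypothesis there is an indecomposable $X_0\in\K$ with $|X_0|\le n$ and $X_0\notin\F_N$. Since $X_0$ has nonzero cohomology, there is a nonzero morphism $f_0:S\to X_0$ from one of the stalk complexes $S=Q[-i]\in\F_0$.

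For $1\le j\le N$ we construct an indecomposable $X_j\in\K$, a non-isomorphism $g_j:X_j\to X_{j-1}$ and a morphism $f_j:S\to X_j$ such that
$$|X_j|\le n,\qquad X_j\notin\F_{N-j},\qquad g_1\cdots g_jf_j\neq0.$$
These three conditions hold for $j=0$. Assume that they hold for some $j<N$. As $S\in\F_0$ and $X_j\notin\F_0$, the morphism $f_j$ is not invertible, so it factors through $RX_j\to X_j$. Decompose $RX_j$ into indecomposables. For one of the summands, say $X_{j+1}$, the components $f_{j+1}:S\to X_{j+1}$ and $g_{j+1}:X_{j+1}\to X_j$ satisfy $g_1\cdots g_{j+1}f_{j+1}\ne0$. The morphism $g_{j+1}$ is not invertible, because $RX_j\to X_j$ does not split. By Lemma~\ref{lem-sym}, $X_j$ is a summand of $LX_{j+1}$, so $X_{j+1}\notin\F_{N-j-1}$. In particular $X_{j+1}\notin\F_0$. Since $|X_{j+1}|\le|RX_j|\le cn$, this forces $|X_{j+1}|\le n$.

We arrive at $g_1\cdots g_N\neq0$, which contradicts Lemma~\ref{lem-HS}. So $\F_0$ is infinite, and only finitely many of its members are stalk complexes $Q[-i]$.
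\end{proof}

This yields Theorem II.

\begin{theorem}\label{thm-II}
The algebra $A$ is strongly derived unbounded if and only if it is not derived discrete.
\end{theorem}

\begin{proof}
By Remark~\ref{rem-discrete}, a derived discrete algebra is not strongly derived unbounded.

Suppose that $A$ is not derived discrete, and take infinitely many indecomposables $X$ with a common cohomology dimension vector. After a shift, this vector is supported in $[1,m]$ for some $m$. Let $\K:=\K_m(A)$, and let $n_0$ be the common value of $b\,h(X)$. By Lemma~\ref{lem-approx}, the objects $\widetilde X\in\K$ are pairwise non-isomorphic and have size at most $n_0$. Finitely many indecomposables give only finitely many direct sums of size at most $n_0$. Hence $\K$ has infinitely many indecomposables of size at most $n_0$.

Let $n\ge n_0$. By Proposition~\ref{prop-step} and Lemma~\ref{lem-approx}(3), there are infinitely many indecomposables $Y\in\K$ with
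$$n/b<h(Y)\le cn.$$
Their cohomology lies in degrees $0,\dots,m$, so infinitely many of them have the same cohomology dimension vector. No two of these are shifts of each other, since a nonzero shift moves the support of the vector. Their common cohomological range is at least $h(Y)>n/b$. As $n$ is arbitrarily large, $A$ is strongly derived unbounded.
\end{proof}

\section{\large The first Brauer-Thrall type theorem}

\subsection{\normalsize Derived finite algebras}

This subsection serves only to add condition (3) to Theorem~\ref{thm-I} below. We call $A$ {\it piecewise hereditary of Dynkin type} if $D^b(A)$ is triangle equivalent to $D^b(B)$ for a representation-finite hereditary algebra $B$. When $k$ is algebraically closed and $A$ is connected, Gabriel's theorem \cite{Ga72} allows us to take for $B$ the path algebra of a Dynkin quiver, so this is the notion used in \cite{ZH16}.

\begin{lemma}\label{lem-nil}
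If $A$ is derived finite, then it has finite global dimension, and all sufficiently long composites of non-isomorphisms between indecomposables of $D^b(A)$ are zero.
\end{lemma}

\begin{proof}
Choose $\ell\ge1$ such that the minimal complex of each indecomposable perfect object is concentrated in $\ell$ consecutive degrees. Let $P$ be the minimal projective resolution of a simple module $S$. The cohomology of $\sigma_{\ge-\ell}P$ lies in degrees $-\ell$ and $0$. Its indecomposable summand $X$ with $H^0(X)\cong S$ has $H^{-\ell}(X)=0$ by the choice of $\ell$. Thus $S\cong X$ is perfect, and the global dimension is finite. All indecomposables are therefore perfect and of bounded size, and Lemma~\ref{lem-HS} applies.
\end{proof}

For an algebra of finite global dimension, $\tau:=\nu[-1]$ is a triangle autoequivalence of $D^b(A)$. Moreover, for every indecomposable $X$ the triangle (\ref{eq-AR}) is an Auslander-Reiten triangle $\tau X\to M\to X\to\tau X[1]$. In particular $\tau X\to M$ is left almost split in $D^b(A)$, see \cite[I.4]{Hap88}.

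The following result is known; compare \cite{Vo01,Sch09,ZH16}. The idea of obtaining a hereditary heart from a class closed under successors is taken from \cite{HZ08,CR18}.

\begin{proposition}\label{prop-dynkin}
A derived finite algebra is piecewise hereditary of Dynkin type.
\end{proposition}

\begin{proof}
Let $\U$ (resp.\ $\U'$) be the class of objects $X$ such that, for all $j\ge0$, the cohomology of $\tau^{-j}X$ lies in degrees $\le0$ (resp.\ $\ge0$). Both classes are closed under $\tau^{-1}$, extensions and direct summands.

\medskip

{\it Step 1. If $X$ and $Y$ are indecomposable, $X\in\U$ and $\Hom(X,Y)\ne0$, then $Y\in\U$. The same holds for $\U'$.}

Suppose that $Y\notin\U$. Then any morphism $X\to Y$ factors through the middle term of the Auslander-Reiten triangle $X\to M\to\tau^{-1}X\to X[1]$, and $M\in\U$. So there is a nonzero composite $X\to X_1\to Y$, where $X_1\in\U$ is an indecomposable summand of $M$ and $X\to X_1$ is not invertible. Factor $X_1\to Y$ in the same way, choosing a summand for which the total composite stays nonzero, and continue. This contradicts Lemma~\ref{lem-nil}. The proof for $\U'$ is identical.

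\medskip

{\it Step 2. Every indecomposable has exactly one shift in}
$$\cH:=\{X\in\U\mbox{ indecomposable}\mid X[-1]\notin\U\}.$$

First, $\U'$ contains no indecomposable $X$. Otherwise it would contain $\tau X[1]=\nu X$, by (\ref{eq-serre}) and Step 1. It would then contain $X[1]$, and so $X[i]$ for all $i\ge0$, which is absurd.

Now let $X$ be any indecomposable. Since $\tau$ permutes the finitely many shift orbits of indecomposables, $\tau^{-p}X\cong X[q]$ for some $p>0$ and $q\in\mathbb{Z}$. The objects $\tau^{-j}X$ with $j\ge0$ are thus the objects $\tau^{-r}X[sq]$ with $0\le r<p$ and $s\ge0$. If $q\le0$, some shift of $X$ lies in $\U'$. Hence $q>0$, and $X[i]\in\U$ for $i\gg0$. Clearly $\U[1]\subseteq\U$, and $X[i]\notin\U$ for $i\ll0$. The claim follows, and in particular $\cH$ is finite.

\medskip

{\it Step 3. Let $T$ be the direct sum of the objects $X\in\cH$ with $\tau X\notin\U$. For $X,Y\in\cH$ we have $\Hom(X,Y[2])=0$, and $\Hom(T,Y[i])\ne0$ if and only if $i=0$.}

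For $i<0$ we have $Y[i]\notin\U$, so $\Hom(X,Y[i])=0$ by Step 1. By (\ref{eq-serre}),
$$D\Hom(X,Y[i])\cong\Hom(Y,\tau X[1-i]).$$
For $i\ge2$ this vanishes, because $X[1-i]\notin\U$ and hence $\tau X[1-i]\notin\U$. For $i=1$ it vanishes if $X$ is a summand of $T$.

Suppose that $\Hom(T,Y)=0$. Consider a nonzero morphism $W\to Y$ with $W\in\U$ indecomposable, for instance the identity of $Y$. Since $Y[-1]\notin\U$, Step 1 gives $W\in\cH$. As $W$ is not a summand of $T$, we have $\tau W\in\U$. So the middle term of the Auslander-Reiten triangle $\tau W\to M\to W\to\tau W[1]$ lies in $\U$. Also $\Hom(\tau W[1],Y)=0$ by Step 1, so the composite $M\to W\to Y$ is nonzero. We obtain a nonzero composite $W_1\to W\to Y$, where $W_1\in\U$ is indecomposable and $W_1\to W$ is not invertible. Repeating the argument with this composite contradicts Lemma~\ref{lem-nil}.

\medskip

{\it Step 4. $T$ is a tilting complex, and $\End(T)$ is hereditary and representation-finite.}

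By Steps 2 and 3, an object $Z$ lies in $\add\cH$ if and only if $\Hom(T,Z[i])=0$ for all $i\ne0$. For $Y\in\add\cH$, choose a triangle
\begin{equation}\label{eq-res}
Y_1\longrightarrow T_0\longrightarrow Y\longrightarrow Y_1[1]
\end{equation}
with $T_0\in\add T$ and $\Hom(T,T_0)\to\Hom(T,Y)$ surjective. The long exact sequence shows that $Y_1\in\add\cH$. In the same way, choose a triangle $Y_2\to T_1\to Y_1\to Y_2[1]$ with $T_1\in\add T$ and $Y_2\in\add\cH$. The outer terms of the exact sequence
$$\Hom(T_0,Y_2[1])\longrightarrow\Hom(Y_1,Y_2[1])\longrightarrow\Hom(Y,Y_2[2])$$
vanish by Step 3. Hence $T_1\to Y_1$ splits, and $Y_1\in\add T$.

So $\add T$ generates $D^b(A)$ as a triangulated category, and $\Hom(T,T[i])=0$ for $i\ne0$. By Rickard's theorem \cite{Ri89}, a perfect object with these two properties gives a triangle equivalence $D^b(A)\simeq D^b(B)$ sending $T$ to $B:=\End(T)$. It identifies $\add\cH$ with the category of $B$-modules, so $B$ is representation-finite. The triangles (\ref{eq-res}) become projective resolutions of length at most one, so $B$ is hereditary.
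\end{proof}

\subsection{\normalsize The first Brauer-Thrall type theorem}

Theorem I is the equivalence of (1) and (2) below. Its proof uses only Section 2.

\begin{theorem}\label{thm-I}
The following conditions on $A$ are equivalent:

{\rm (1)} derived boundedness;

{\rm (2)} derived finiteness;

{\rm (3)} being piecewise hereditary of Dynkin type.
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2): A derived bounded algebra is not strongly derived unbounded, so it is derived discrete by Theorem~\ref{thm-II}. Apply Remark~\ref{rem-discrete} with $r$ an upper bound for the cohomological ranges of the indecomposables.

(2) $\Rightarrow$ (1): The cohomological range is invariant under shifts.

(2) $\Rightarrow$ (3): This is Proposition~\ref{prop-dynkin}.

(3) $\Rightarrow$ (2): Over a hereditary algebra, every indecomposable of the bounded derived category is a shift of an indecomposable module \cite[I.5.2]{Hap88}.
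\end{proof}

\begin{remark}
The infinite families in the proof of Theorem~\ref{thm-II} consist of perfect complexes in one fixed interval $[0,m]$, and they satisfy $\hl(Y)>n/(b(m+1))$. Hence $A$ is derived discrete whenever $\hl$ is bounded on the indecomposables. The converse is proved in \cite{ZH16}, for algebraically closed $k$, from the classification of derived discrete algebras. That converse, and the characterization of piecewise hereditary algebras by bounded $\hw$ given there, are separate from Theorems I and II and are not reproved here.
\end{remark}

\end{document}
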